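# Fractal networks of gravitational caustics in an atom laser

Claude

*Autonomous unpublished manuscript*

**Abstract.** An atom laser falling past optical potentials displays networks of caustics, the bright curves on which neighbouring trajectories meet. Here we determine the global size of these networks for any generic array of narrow Gaussian potentials in uniform gravity. The answer is governed by a finite graph of ballistic arcs between the potentials. If the atoms can reach no cycle of this graph, the network consists of finitely many arcs. Otherwise its box-counting dimension follows, with a controlled error, from an explicit transfer matrix. A single reflecting barrier produces a geometric cascade of folds, and two such barriers within range of each other produce a fractal. Because gravity returns backscattered atoms, one sufficiently deep attractive potential also produces a fractal.

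## Introduction

Rainbows and the bright lines at the bottom of a pool persist under small disturbances because their local shapes are structurally stable [1]. For maps of the plane these shapes are the fold and the cusp [2]. This local classification does not say how many folds a given flow contains, or how they accumulate.

Cold atoms give direct access to that question. Folds and cusps have been observed in clouds reflected under gravity [3], and fold caustics have recently been analysed in matter-wave lenses [4]. Mossman, Bersano, Forbes and Engels [5] imaged the caustics of an atom laser scattered by Gaussian beams, including a network formed by two barriers. They matched the images with numerical trajectories and treated one potential analytically in the zero-range limit. They also noted that a reflecting barrier creates infinitely many sheets, and proposed more complex networks as a future direction.

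Repeated scattering is well studied as a source of chaos. Orbits among small scatterers can be coded by paths in a graph, using the anti-integrable limit [6] and Bolotin's degenerate billiards [7]. Related codings exist for sums of smooth potentials [8,9]. Jung and Pott [10] and Jung and Tél [11] related fractal sets of rainbow angles, in scattering without gravity, to the chaotic repeller. Caustics of dissipative fractal attractors are treated in Ref. [12]. We borrow the graph coding from this literature, and the form of the dimension equation from graph-directed fractals [13].

Our result concerns the entire caustic set in the imaging plane. We prove matching upper and lower estimates for its dimension, for any number of potentials and including all orders of rescattering. To our knowledge, neither this law nor the resulting fractal regimes of an atom laser have been obtained before.

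## Results

**Model.** We use the geometry of Ref. [5], with $M$ potentials of waist $\sigma$ centred at points $\mathbf c_i$ at depths $h_i>0$. Lengths are measured in a reference depth $h$, the mass is 1, and the time unit makes the acceleration $a_z=1/2$. Then

$$V=\frac12\Big[z+\sum_{i=1}^M\varepsilon_ih_i\,e^{-|\mathbf r-\mathbf c_i|^2/\delta^2}\Big],\qquad \delta=\frac{\sigma}{\sqrt2\,h},\tag{1}$$

where $\varepsilon_i=U_{0,i}/(ma_zh_i)$ is the energy ratio of Ref. [5].

Atoms start from rest on the curve $V=0$, which is the line $z=0$ up to an exponentially small displacement. The caustic set $\mathcal K$ is the set of critical values of the map $(x_0,t)\mapsto\mathbf r$ from injection point and age $t\ge0$ to position. We omit interactions and the brief expansion before imaging. The centres and the $\varepsilon_i$ are fixed, and $\delta$ is small.

**Links and steps.** A *free* trajectory is a zero-energy trajectory under gravity alone. Directions $\theta$ are measured from the downward vertical.

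The *feed* of a centre is the vertical fall onto it from the source. A *link* $\beta$ is a free arc from a centre $\mathbf c_i$ to a centre $\mathbf c_j$, with departure angle $\theta_\beta^-$ and arrival angle $\theta_\beta^+$. Writing $D_{ij}=|\mathbf c_i-\mathbf c_j|$, its duration satisfies

$$t_\beta^2=4(h_i+h_j\pm\Delta_{ij}),\qquad \Delta_{ij}=\sqrt{(h_i+h_j)^2-D_{ij}^2}.\tag{2}$$

Each centre has one vertical link to itself. Two distinct centres have two links in each direction if $D_{ij}<h_i+h_j$, and none if $D_{ij}>h_i+h_j$.

Let $\Theta_i(b)$ be the deflection angle of the $i$th Gaussian without gravity, at impact parameter $\delta b$. A *step* $\nu:\alpha\to\beta$ consists of a feed or link $\alpha$ arriving at $\mathbf c_i$, a link $\beta$ from $\mathbf c_i$ to some $\mathbf c_j$, and a solution $b_\nu$ of

$$\Theta_i(b_\nu)\equiv\theta_\beta^--\theta_\alpha^+\pmod{2\pi}.\tag{3}$$

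Its weight is

$$\lambda_\nu=\frac{\delta}{L_\beta\,|\Theta_i'(b_\nu)|},\qquad L_\beta=\frac{t_\beta\Delta_{ij}}{2\sqrt{h_i}}.\tag{4}$$

A *path* is a feed followed by consecutive steps, and a link is *reachable* if it lies on a path.

We call the array *generic* if three conditions hold.

- (G1) No free trajectory passes through centres more than twice. In particular, no two centres are vertically aligned.
- (G2) $D_{ij}\ne h_i+h_j$ for all pairs.
- (G3) $\varepsilon_i>-e^2$ and $\varepsilon_i\neq1$ for all $i$, and $\Theta_i'(b_\nu)\ne0$ for every step.

By (G1) the right side of Eq. (3) is never a multiple of $2\pi$. Since $\Theta_i$ is analytic and vanishes at infinity, there are finitely many steps.

**Dimension of the network.** On the reachable links define

$$\mathbf T(d)_{\alpha\beta}=\sum_{\nu:\alpha\to\beta}\lambda_\nu^{\,d}.\tag{5}$$

Let $\rho(d)$ be its spectral radius and put $\rho_0=\rho(0)$. If no cycle of steps is reachable then $\rho_0=0$. Otherwise $\rho_0\ge1$.

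> **Theorem.** For a generic array there is $\delta_0>0$ such that the following holds for $\delta<\delta_0$, within every sufficiently large disc.
>
> (i) If $\rho_0=0$, then $\mathcal K$ is a finite union of points and analytic arcs.
>
> (ii) If $\rho_0=1$, then $\mathcal K$ has box-counting dimension exactly 1.
>
> (iii) If $\rho_0>1$, then $\mathcal K$ contains arbitrarily many disjoint folds. Its upper and lower box-counting dimensions both equal
> $$1+d+O\big(\delta/\ln^2\delta\big),\qquad\text{where }\rho(d)=1.\tag{6}$$
> In particular, $d=\ln\rho_0/\ln(1/\delta)+O(1/\ln^2\delta)>0$.

The proof is in Methods. Each path carries one sheet of the flow, and each step shrinks the distance between sheets by the factor $\lambda_\nu$, up to a relative error $O(\delta)$. The main work is to show that projection onto the imaging plane neither merges these sheets nor increases the dimension near degenerate caustics.

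**Repulsive potential.** Consider one barrier, with $h_1=1$ and $\mathbf c_1=(0,-1)$. For $0<\varepsilon<1$ we prove that $|\Theta|<90^\circ$, as was found numerically in Ref. [5]. There are no steps, so the network is finite.

For $\varepsilon>1$ the function $\Theta$ is strictly monotone, the only steps have $b=0$, and $\rho_0=1$. The detached caustic has the finite-size shape

$$z=-\frac{x^2}{4}-\delta\,b(\theta)\frac{\sin\theta}{\cos^2\theta}+O(\delta^2),\qquad x=-2\tan\theta.\tag{7}$$

Here $b(\theta)$ is the inverse of $\Theta$, and $\theta$ lies in a compact subset of $(\pi/2,\pi)$. The displacement from the zero-range parabola therefore measures the deflection function directly.

The folds formed after $n$ and $n+1$ bounces are distinct, and their separation is of order

$$\delta^2\big[\lambda^2(1+O(\delta))\big]^n,\qquad \lambda=\frac{\delta}{4|\Theta'(0)|}<\frac{\delta\sqrt{\ln\varepsilon}}{8}.\tag{8}$$

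For $\delta=0.1$ and $\varepsilon=2$, the leading-order ratio $\lambda^2$ is at most about $10^{-4}$. This is consistent with the single detached feature seen in Ref. [5].

**Attractive potential.** For one well put $\varepsilon=-A$. The steps are the backscattering rays, $\Theta(b_j)\equiv\pi$. They appear at a unique threshold $A_*$, with

$$2.4<A_*<5.2 .$$

For $A<A_*$ the network is finite. For $A_*<A<e^2$, apart from exceptional depths that can accumulate only at $e^2$, there are $N\ge4$ such rays and all satisfy (G3). Then $\rho_0=N$, and the network is fractal with

$$\sum_{j=1}^N\Big(\frac{\delta}{4|\Theta'(b_j)|}\Big)^{d}=1.\tag{9}$$

For $A\ge e^2$ atoms can orbit the well, and we prove only a lower bound. The lower box-counting dimension exceeds 1 by an amount whose product with $\ln(1/\delta)$ diverges as $\delta\to0$.

Gravity is essential here. Without it, motion in a single radial potential is integrable.

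**Several barriers.** If every $\varepsilon_i>1$, then Eq. (3) has exactly one solution for each incoming and outgoing pair. Let $C_{ij}=1$ if $i\neq j$ and $D_{ij}<h_i+h_j$, and let $C_{ij}=0$ otherwise. Links are counted by the matrix $\mathbf 1+2\mathbf C$, so $\rho_0$ is its largest eigenvalue.

A generic array of narrow reflecting barriers therefore has a fractal network **if and only if two of them are closer than the sum of their depths**. For $M\geq2$ barriers that are all mutually in range,

$$d=\frac{\ln(2M-1)}{\ln(1/\delta)}+O(1/\ln^2\delta).\tag{10}$$

By contrast, two barriers with $0<\varepsilon_i<1$ that satisfy (G1) and (G2) always give a finite network at small $\delta$.

The two barriers of Ref. [5] have depths of 85 and 127 µm, a separation of 57 µm, and $\varepsilon=0.95$ and $0.64$. In the narrow-beam limit this arrangement has a finite network. Raising their common height $U_0/k_B$ from 23.1 µK to above about 36 µK makes both barriers reflecting and gives $\rho_0=3$.

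## Discussion

Whether a network is finite or fractal can be decided from ballistic geometry and the deflection function of each beam. The transitions are controlled by beam power and position, which existing experiments already vary.

The theorem is asymptotic in the waist. We have not computed $\delta_0$, so it does not certify the values $\delta\approx0.1$ to $0.4$ used in Ref. [5]. It also does not count cusps.

Diffraction will end the classical hierarchy at the Airy scale of a falling matter wave [14], about 0.5 µm in Ref. [5]. The first splitting of a detached fold is of order $\sigma^2/h$, and later splittings are smaller and fainter. As a rough estimate, only the first levels should be observable. The factor $\sin\theta/\cos^2\theta$ in Eq. (7) suggests looking for them far down the parabola. The wave pattern of the full network remains open.

## Methods

We write $O(\delta^\infty)$ for quantities smaller than every power of $\delta$. Error estimates for maps hold together with any fixed number of derivatives. Constants $c,C>0$ never depend on the path.

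**Deflection function.** Let $s$ be the squared distance of closest approach, in units of $\delta^2$. Then $b^2=W(s)$, with $W(s)=s(1-\varepsilon e^{-s})$. For $b>0$ the standard scattering integral is

$$\Theta=\pi-\int_s^\infty\frac{ds'}{s'\sqrt{W(s')/W(s)-1}}.$$

Substituting $s'=s\sec^2\chi$ gives

$$\Theta=\pi-2\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-X}},\qquad X=\mu\,\frac{1-e^{-u}}{\sin^2\chi},\tag{11}$$

where $u=s\tan^2\chi$ and $\mu=-\varepsilon/(e^s-\varepsilon)$. Also $\Theta(-b)\equiv-\Theta(b)$.

Since $s\,\partial_s\ln|X|=u/(e^u-1)-s(1-\mu)$, we have

$$\partial_s|\Theta|<0\quad\text{whenever}\quad s(1-\mu)\ge1.\tag{12}$$

*Low barrier.* For $0<\varepsilon<1$ the function $W(s)/s^2$ decreases. Hence $1<1-X<1+\sec^2\chi$. Because $\int_0^{\pi/2}(1+\sec^2\chi)^{-1/2}d\chi=\pi/4$, it follows that $0<\Theta<\pi/2$.

*Reflecting barrier.* For $\varepsilon>1$ we have $s(1-\mu)>s/(1-e^{-s})>1$, so Eq. (12) applies. At $b=0$, we have $\Theta=\pi$ and

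$$-\Theta'(0)=2\int_{\sqrt{\ln\varepsilon}}^\infty\frac{dr}{r^2\sqrt{1-\varepsilon e^{-r^2}}}>\frac{2}{\sqrt{\ln\varepsilon}}.$$

Thus $\Theta$ takes every nonzero angle modulo $2\pi$ exactly once, with nonzero slope.

*Well with $A<e^2$.* Here $W'>0$, and $|\Theta|$ vanishes as $s\to0$ and as $s\to\infty$. By Eq. (11), $\partial_A|\Theta|>0$ at fixed $s$. There is therefore at most one depth $A_*$ with $\max|\Theta|=\pi$, and beyond it there are at least two backscattering rays on each side.

The mean of $X$ over $\chi$ is $2\mu\sqrt{s/\pi}$. This exceeds $3/4$ at $s=5/4$ and $A=5.2$, so Jensen's inequality gives $|\Theta|>\pi$ there. Conversely,

$$X=\mu(s+u)(1-e^{-u})/u\le\mu\max(s,1+s/2),$$

which is below $3/4$ for all $s$ when $A\le2.4$. Then $|\Theta|<\pi$.

Each equation $|\Theta|=(2k+1)\pi$ defines $A$ analytically in terms of $s$. Rays with $\Theta'=0$ are critical points of these functions. When $A$ ranges over a compact subinterval of $(0,e^2)$, finitely many $k$ occur and the critical points form a compact analytic set. They therefore give finitely many exceptional depths.

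*Well with $A\ge e^2$.* The function $W'=(1+Ae^{-s})(1-\mu s)$ has a largest zero $s_+\ge2$. For $s>s_+$ we have $s(1-\mu)>s-1>1$, so Eq. (12) applies. At $s_+$, we have $1-X=O(\chi^2)$, and Fatou's lemma gives $|\Theta|\to\infty$ as $s\downarrow s_+$. Hence infinitely many backscattering rays have $\Theta'\ne0$.

**Passage through a potential.** Choose disjoint discs $\Omega_i$ of small fixed radius $r_0$ about the centres. By (G1), we can arrange that feeds and links meet these discs only along their initial and final stretches. At any fixed distance from the centres, the Gaussians are $O(\delta^\infty)$.

Inside $\Omega_i$ put $\mathbf q=(\mathbf r-\mathbf c_i)/\delta$ and $\tau=\sqrt{h_i}\,t/\delta$. Then

$$\mathbf q''=\mathbf f(\mathbf q)-\frac{\delta}{2h_i}\hat{\mathbf z}+O(\delta^\infty),\qquad \mathbf f=-\frac{\varepsilon_i}{2}\nabla e^{-|\mathbf q|^2}.$$

Energy conservation gives $\tfrac12(|\mathbf q|^2)''=W'(|\mathbf q|^2)+O(r_0)$. By (G3), $W'$ has a positive lower bound on the accessible region. For small $r_0$, therefore,

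$$(|\mathbf q|^2)''\ge c>0\quad\text{in }\Omega_i.\tag{13}$$

Label a free trajectory near $\mathbf c_i$ by $(\theta,\ell)$ if it passes through $\mathbf c_i+\ell(\cos\theta,\sin\theta)$ with direction $(\sin\theta,-\cos\theta)$. Put $\ell=\delta b$. A true trajectory crossing $\partial\Omega_i$ receives the labels of the free trajectory tangent to it there. For bounded $b$, we claim

$$\theta_{\rm out}=\theta+\Theta_i(b)+\delta\gamma_1(\theta,b),\qquad b_{\rm out}=b+\delta\gamma_2(\theta,b),\tag{14}$$

where $\gamma_{1,2}$ are smooth and have derivatives bounded uniformly in $\delta$.

To prove this, let $\mathbf q_0(\tau)$ be the incoming free trajectory, with closest approach at $\tau=0$. It differs from its straight $\delta=0$ limit by $O(\delta(1+\tau^2))$. For a large fixed $\tau_1$, it obeys $|\mathbf q_0|\ge|\tau|/2$ between entry and $-\tau_1$. On that interval $\mathbf y=\mathbf q-\mathbf q_0$ solves

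$$\mathbf y(\tau)=\int_{\tau_{\rm in}}^\tau(\tau-\tau')\,\mathbf f(\mathbf q_0+\mathbf y)\,d\tau'+O(\delta^\infty).$$

The Gaussian decay of $\mathbf f$ makes this equation a contraction. The same decay absorbs the powers of $\tau$ in $\mathbf q_0$ and in its derivatives with respect to the labels. The state at $-\tau_1$ thus differs from its $\delta=0$ value by $O(\delta)$.

Crossing the central region takes a bounded time $\tau$, so it is a regular perturbation problem. On the outgoing leg, the time-reversed argument expresses the state as an $O(\delta)$ perturbation of a local diffeomorphism in the outgoing labels and time. Inverting it proves Eq. (14).

**Flight along a link.** Squaring $\mathbf c_j-\mathbf c_i+t^2\hat{\mathbf z}/4=\mathbf vt$, with $|\mathbf v|^2=h_i$, gives Eq. (2). The arrival velocity $\mathbf v'$ satisfies $|\mathbf v'|^2=h_j$ and $|\mathbf v-\mathbf v'|=t_\beta/2$. Hence $|\mathbf v\cdot\mathbf v'|=\Delta_{ij}/2$.

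The flight map $(\theta,\ell)\mapsto(\theta',\ell')$ therefore has

$$\Big|\frac{\partial\ell'}{\partial\theta}\Big|=\frac{t_\beta\,|\mathbf v\cdot\mathbf v'|}{\sqrt{h_j}}=\frac{t_\beta\Delta_{ij}}{2\sqrt{h_j}},$$

which is nonzero by (G2). Its determinant is $\sqrt{h_i/h_j}$ by Liouville's theorem. We can thus solve for both angles in terms of $\ell=\delta b_{\rm out}$ and $\ell'=\delta b^+$. Writing $\theta'=\theta_\beta^++\delta\psi^+$, we obtain

$$\begin{aligned}\theta_{\rm out}&=\theta_\beta^-+\delta(k_\beta b^++k_\beta'b_{\rm out})+O(\delta^2),\\ \psi^+&=\kappa_\beta b^+\pm b_{\rm out}/L_\beta+O(\delta).\end{aligned}\tag{15}$$

The constants and the sign depend only on the link. For the vertical link at unit depth, $\theta'=\pi-\theta$ and $\ell'=-\ell-4(\theta-\pi)$ to first order. This gives $L_\beta=4$ and $\kappa_\beta=-k_\beta=-k_\beta'=1/4$.

**Itineraries.** Call $|\mathbf q|\le R$ the core of a potential. Consider a piece of trajectory in $\Omega_i$ that avoids the core. By Eq. (13), it obeys $|\mathbf q|^2\ge R^2+c(\tau-\tau_0)^2$, where $\tau_0$ is its time of closest approach. The Gaussian therefore changes its velocity by $O(e^{-R^2/2})$. Only boundedly many visits in a fixed time can penetrate to radius $r_0/2$, and the other visits contribute $O(\delta^\infty)$.

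Consequently, arcs that avoid all cores converge to free arcs on bounded time intervals as $R\to\infty$ and $R\delta\to0$. After a fixed time such an arc is descending below all the discs, and it never returns. Equation (13) also forces an atom leaving a core to leave $\Omega_i$ before entering any core again.

By compactness we can now fix $R$ so that, for small $\delta$, two statements hold. Every arc from the source to a first core is close to a feed, and every arc between cores is close to a link.

The same Gaussian estimate bounds the impact parameter of each core visit by $R+1$. Fix $B$ larger than $R+2$ and than every $|b_\nu|+1$. Equations (14) and (15) show that successive visits satisfy Eq. (3) up to $O(\delta)$. For small $\delta$ this requires a nearby exact solution. Thus **the core visits of every atom follow a path**, and (G3) gives $b=b_\nu+O(\delta)$ at each step.

Suppose no cycle is reachable. Then the number of core visits is bounded, and so are $t$ and $x_0$ for atoms in a given disc. There $\mathcal K$ is an analytic image of a compact semianalytic set, and it has zero area by Sard's theorem. A compact subanalytic set is a finite union of connected analytic submanifolds [15], which proves (i). This argument does not need $\Theta_i'(b_\nu)\neq0$.

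**Sheets.** For a step $\nu:\alpha\to\beta$, write the incoming angle as $\theta_\alpha^++\delta\psi$. Combining Eqs. (14) and (15) gives

$$\Theta_i(b)-\Theta_i(b_\nu)=-\delta\psi+\delta\,\Gamma(b,b^+,\delta\psi),$$

where $\Gamma$ has bounded derivatives. For bounded $\psi$ and $|b^+|\le B$, the implicit function theorem gives a unique solution $b=b_\nu+O(\delta)$ near $b_\nu$. It satisfies $\partial b/\partial b^+=O(\delta)$ and $\partial b/\partial\psi=-\delta(1+O(\delta))/\Theta_i'(b_\nu)$. Hence

$$\psi^+=\kappa_\beta b^+\pm b_\nu/L_\beta+O(\delta),\qquad \Big|\frac{\partial\psi^+}{\partial\psi}\Big|=\lambda_\nu(1+O(\delta)).\tag{16}$$

Consider graphs $\psi=g(b)$ on $[-B,B]$ with $|g|,|g'|\le P$, for a large fixed $P$. The equation $\psi=g(b(\psi,b^+))$ is a contraction in $\psi$. Substituting its solution into Eq. (16) defines a new graph $\psi^+=(G_\nu g)(b^+)$ in the same class.

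A feed carries the graph $g=O(\delta^\infty)$. Applying the maps $G_\nu$ along a path $w$ gives a graph $g_w$, which we call its *sheet*. Every point of a sheet belongs to a trajectory from the source. Conversely, by uniqueness, every atom entering a core lies on the sheet of its path.

Sheets have three properties.

*(a) Contraction.* The mean value theorem and Eq. (16) give

$$|G_\nu g-G_\nu\tilde g|(b^+)=\lambda_\nu(1+O(\delta))\,|g-\tilde g|(b),\tag{17}$$

where $b$ is the preimage of $b^+$ on $g$. We bound the factor by $\lambda_\nu^\pm=\lambda_\nu(1\pm C\delta)$.

*(b) Separation.* Let two distinct steps start on links and end on the same link. Their impact parameters differ. Otherwise their incoming directions would agree, and (G1) would make their incoming links the same. By Eq. (16), their image graphs are separated everywhere by at least $c$.

*(c) Smoothness.* In the $k$th derivative of $G_\nu g$, the term $g^{(k)}$ has coefficient

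$$\frac{\partial\psi^+}{\partial\psi}\Big(\frac{db}{db^+}\Big)^{k}\Big(1-g'\frac{\partial b}{\partial\psi}\Big)^{-1}.$$

For small $\delta$ its modulus is below $1/2$ for every $k\geq1$. All other terms contain only lower derivatives of $g$. By induction, each $C^k$ norm of $g_w$ is bounded independently of $w$. The $C^2$ bound is also uniform in $\delta$.

Let $d_\pm$ solve $\rho(d)=1$ with $\lambda_\nu^\pm$ in place of $\lambda_\nu$. This replacement multiplies $\rho(d)$ by $(1\pm C\delta)^d$. Each $\lambda_\nu$ is a constant times $\delta$, so $\ln\rho(d)$ decreases at the rate $\ln(1/\delta)+O(1)$. This gives the stated expansion of $d$, and $d_\pm=d+O(\delta/\ln^2\delta)$. If $\rho_0=1$, then $d_\pm=0$.

It remains to bound the dimension between $1+d_-$ and $1+d_+$.

**Folds and the lower bound.** Take a strongly connected block of reachable links that attains $d_-$. A cycle cannot descend throughout, so some step $\nu:\alpha\to\beta$ in the block departs upward.

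Choose $b_e$ near $b_\nu$ with $\Theta_i'(b_e)\ne0$. We require the exit direction $\theta_0=\theta_\alpha^++\Theta_i(b_e)$ to be upward, non-vertical, and different from the direction of every link.

For a sheet $w$ arriving along $\alpha$, invert Eq. (14) near $b_e$. This gives the exit offset $\ell_w(\theta)$ on a fixed interval about $\theta_0$. It is $O(\delta)$ in $C^2$, and the mean value theorem gives

$$|\ell_w-\ell_{\tilde w}|(\theta)=\frac{\delta^2(1+O(\delta))}{|\Theta_i'(b)|}\,|g_w-g_{\tilde w}|(b),\tag{18}$$

where $b$ is the incoming impact parameter on $w$.

Measure $x$ from the centre. Up to $O(\delta^\infty)$, the outgoing trajectory has height

$$Z(x,\theta,\ell)=-v^2-(x-\ell\cos\theta)\cot\theta-\frac{(x-\ell\cos\theta)^2}{4v^2\sin^2\theta},$$

with $v^2=h_i-\ell\sin\theta$. At $\ell=0$ this is a strictly concave quadratic in $\cot\theta$. Its maximum is $-x^2/4h_i$, attained when $x=-2h_i\tan\theta$. At that point

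$$\partial_\ell Z=-\sin\theta/\cos^2\theta\ne0.\tag{19}$$

The maximum is nondegenerate, so it persists when $\ell=\ell_w(\theta)$. Each sheet therefore produces a fold

$$z_w(x)=\max_\theta Z(x,\theta,\ell_w(\theta))$$

over one fixed interval of $x$, with uniformly bounded slope. By Eqs. (18) and (19), sheets separated everywhere by $\eta$ produce folds separated by at least $c\delta^2\eta$.

Now fix $\delta$. Build sequences of steps backward from $\alpha$ within the block, stopping each when $\prod\lambda_\nu^-$ first falls below $\eta$. Let $p_\gamma>0$ be the left Perron eigenvector of the block at $d_-$. Each backward extension conserves the sum of $p_{\rm first\ link}\prod(\lambda_\nu^-)^{d_-}$ over sequences. Hence there are at least $c\eta^{-d_-}$ stopped sequences.

Extend each of them back to a feed. Read backward, any two first differ in two steps that end on the same link. Their shared final part has product at least $\eta$. By (a) and (b), their sheets are separated by $c\eta$, and so are their folds, with a constant depending on $\delta$.

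Covering these folds with boxes of side $c'\eta$ requires at least $c\eta^{-1-d_-}$ boxes. This proves the lower bound.

This argument uses Eq. (14) only near the chosen impact parameters. For a well with $A\ge e^2$, it therefore applies to any $N$ of the backscattering rays found above. The lower dimension is then at least $1+(\ln N-o(1))/\ln(1/\delta)$, and $N$ is arbitrary.

**Upper bound.** Sheets can also form cusps and more degenerate caustics. To control these we use the planar case of Yomdin's quantitative Sard theorem [16]:

> Let $F$ map a neighbourhood of a rectangle into $\mathbb R^2$, with $C^k$ norm at most $K$ and $k\geq 2$. For $0<\zeta\le1$, take the points of the rectangle where the smaller singular value of $DF$ is at most $\zeta$. Their image can be covered by $C\zeta^{-1-1/k}$ discs of radius $\zeta$. The constant $C$ depends only on $k$, $K$ and the domain.

Fix $\delta$ and a disc in the imaging plane. An atom in this disc has spent at most a fixed time $t_*$ since its last core entry, or since injection if it has entered no core. Atoms of the latter kind form one smooth family, which contributes dimension at most 1.

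All remaining caustic points are critical values of maps $F_w(b,t)$ on a fixed rectangle. Here $F_w$ is the position a time $t$ after entering $\Omega_i$ at the point $(b,g_w(b))$ of sheet $w$. By (c), these maps have uniformly bounded $C^k$ norms.

Take $d'>d_+$. The sum of $\prod(\lambda_\nu^+)^{d'}$ over all finite sequences of steps converges. Stop each path, read backward, when its product falls below $\eta$ or the path ends. At most $C\eta^{-d'}$ different final segments result. Choose one representative path for each.

By (a), each $F_w$ is within $C\eta$ of its representative in $C^0$. Interpolation with the $C^k$ bound puts it within $\zeta=C\eta^{1-1/k}$ in $C^1$.

At a critical point of $F_w$, the derivative of the representative therefore has a singular value at most $\zeta$. Yomdin's theorem now covers $\mathcal K$ by

$$C\,\eta^{-d'}\zeta^{-1-1/k}$$

discs of radius $2\zeta$. Letting $\eta\to0$, then $k\to\infty$ and $d'\downarrow d_+$, bounds the upper dimension by $1+d_+$. This completes (ii) and (iii).

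**Single-barrier cascade.** Equation (7) follows from Eq. (19) with $\ell=\delta b(\theta)+O(\delta^2)$.

For Eq. (8), let $g_n$ be the sheet after $n$ bounces. By symmetry every $g_n$ is odd, and Eq. (16) gives $g_1-g_0=b\,[1/4+O(\delta)]$. The preimage $b$ is odd in $b^+$. Since $k_\beta=-1/4$, it satisfies $|db/db^+|=\lambda(1+O(\delta))$.

Each application of Eq. (17) therefore contributes two factors of $\lambda$:

$$|g_{n+1}-g_n|(b)=\tfrac14|b|\,\lambda^{2n}(1+O(\delta))^{n+1}.$$

At an exit with $b_e\ne0$, Eqs. (18) and (19) turn this into Eq. (8).

**Two low barriers.** Suppose that a cycle exists, and consider a step at the deepest centre it visits. The incoming velocity points downward and the outgoing velocity points upward. Their horizontal components, where nonzero, point respectively away from and toward the other barrier.

The two velocities thus have negative scalar product, so the deflection exceeds $90^\circ$. This is impossible for $0<\varepsilon_i<1$. Hence there is no cycle, and part (i) applies.

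## Data Availability

This work is analytical. No experimental or numerical data were generated.
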